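\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\T{\mathbb{T}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rk}{rk}

\title{The Capacity of Subspace Methods for\\ Multidimensional Spectral Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Subspace methods such as MUSIC estimate the frequencies of an exponential sum by arranging its samples in a matrix. From $N=(2m-1)^d$ samples in dimension $d$, the usual Toeplitz matrix accommodates $m^d\approx N/2^d$ sources, although about $N/(d+1)$ generic sources are determined by the data. We prove that this loss cannot be removed by a better choice of matrix in which the sources contribute independently. If a matrix of any size depends linearly on the samples and has rank at most $r$ on a single source, then its rank never exceeds $rm^d$. The Toeplitz matrix attains this bound. In fixed dimension, entries that are polynomials of degree $o(N)$ gain only a factor $1+o(1)$. If independence is dropped, MUSIC can reach the identifiability limit with a sufficiently large matrix, but $s$ sources require size at least $\exp(s/m^d-1)$. For a generic cluster below the Rayleigh length we determine the optimal noise amplification and show that, for $d\ge2$ and many sources, the singular value gap of every linear arrangement falls short of the tolerable noise level by a power of the super-resolution factor. The main tool is slope stability of sheaves on toric varieties.
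\end{abstract}

\noindent{\bf 2020 Math Subject Classification:} 42A10, 94A12, 14N07, 14J60, 68Q17

\tableofcontents

\section{Introduction}

\subsection{Motivation}

In dimension $d$, spectral estimation asks for the frequencies $x_j\in\T^d=(\R/2\pi\Z)^d$ and the amplitudes $a_j\ne0$ of
\begin{equation}\label{eq:model}
y_\alpha=\sum_{j=1}^s a_je^{i\alpha\cdot x_j},\qquad \alpha\in\Omega,
\end{equation}
where the aperture $\Omega\subset\Z^d$ is finite. The standard aperture is $\Omega_m=\{-m+1,\dots,m-1\}^d$, with $N=(2m-1)^d$ samples. MUSIC \cite{Sch} and ESPRIT \cite{RK} place the samples in a Toeplitz matrix, whose rank counts the sources and whose range locates them.

For $d=1$ this step loses very little. The matrix has size $m$, and $2m-1$ numbers cannot determine more than $m-1$ generic pairs of complex parameters. Fannjiang, Li and Liao \cite{FLL} proved that the resulting Gradient-MUSIC algorithm is minimax optimal for well-separated frequencies. They also raised the possibility of better subspace estimators than the Toeplitz one, and left open optimality in the super-resolution regime.

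For $d\ge2$ a gap appears. The multilevel Toeplitz matrix has size $m^d\approx N/2^d$, while the samples determine about $N/(d+1)$ generic sources. This is a quarter against a third in the plane, and an eighth against a quarter in space. The gap is already visible in the identifiability results of \cite{JST}. Many other arrangements of the samples are available \cite{Hua,LL,HLL}, including some in which one source occupies several dimensions \cite{OO}. It is natural to ask whether any of them, or one not yet found, closes the gap.

\subsection{Our approach and contributions}

We call any arrangement of the samples in a matrix a {\it lifting}, and we study all liftings at once. Table \ref{tab:main} summarizes the results.

{\bf The Toeplitz matrix is exactly optimal.} A linear lifting that has rank at most $r$ on one source has rank at most $rm^d$ on all data (Theorem \ref{thm:rank}). Hence at most $m^d$ sources can contribute independently to its rank. There is no error term, and no restriction on $r$ or on the size of the matrix. The theorem covers arbitrary apertures, and liftings whose entries are polynomials in the samples.

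{\bf A size lower bound for MUSIC.} MUSIC can be run with any linear lifting, even if the sources do not contribute independently. This class of algorithms is rich enough to recover generic signals whenever they are identifiable. We prove that going beyond $m^d$ sources forces the lifting to grow, exponentially in $s/m^d$ (Theorem \ref{thm:music}).

{\bf The super-resolution regime.} A generic cluster of diameter $\delta$ can be resolved at noise level $\delta^{D}$, where $D\sim((d+1)!\,s)^{1/d}$. The singular value gap of every linear lifting is $O(\delta^{2\nu})$, where $\nu\sim(d!\,s)^{1/d}$ (Theorem \ref{thm:cluster}). As $s\to\infty$, the ratio $2\nu/D$ tends to $2/(d+1)^{1/d}$, which exceeds one exactly when $d\ge2$.

\begin{table}[t]
\centering\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}\hline
{\bf Method}&{\bf Number of sources}&{\bf Reference}\\\hline
Toeplitz matrix, additive&$m^d$&classical\\\hline
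Any linear lifting, additive&$\le m^d$&Cor.\ \ref{cor:box}\\\hline
Any real-linear lifting, additive&$\le\frac32m^d$&Cor.\ \ref{cor:real}\\\hline
Any lifting of degree $k$, additive&$\le(m-1+\lceil k^{1/d}\rceil)^d+k-1$&Cor.\ \ref{cor:box}\\\hline
MUSIC, source rank $r$&$\le\min\{m^d+r-1,\ m^d(1+\ln r)\}$&Thm.\ \ref{thm:music}(a)\\\hline
MUSIC, unrestricted size ($m\ge3$)&$\ge\lfloor N/(d+1)\rfloor-1$&Thm.\ \ref{thm:music}(b)\\\hline
\end{tabular}
\caption{Capacity on the aperture $\Omega_m$. ``Additive'' means that the sources contribute independently to the rank (Definition \ref{def:additive}). The last two rows concern generic signals.}
\label{tab:main}
\end{table}

The factor $2^{-d}$ is easy to explain when $r=1$. The matrix of a single source is then a column of polynomials times a row of polynomials. The two Newton polytopes add up to a subset of $\conv\Omega$, so by the Brunn--Minkowski inequality one of them has volume at most $2^{-d}\vol(\conv\Omega)$. For $r>1$ there is no comparable factorization. We replace it by the Harder--Narasimhan filtration of the sheaf spanned by the columns. This produces a large zero block common to all values of the lifting. Substituting high powers of the variables then removes every error term, including those that depend on $r$.

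\subsection{Discussion and consequences}

{\bf A statistical--computational gap for subspace methods.} With three samples per axis, $N=3^d$, MUSIC with a lifting of polynomial size handles $O(N^{0.631}\log N)$ generic sources. About $N/(d+1)$ are identifiable, and reaching that number requires size $\exp(\Omega(N^{0.36}))$. These bounds are unconditional (Corollary \ref{cor:gap}).

{\bf Rayleigh's criterion.} For a circular aperture in the plane, Chen and Moitra \cite{CM} gave a subspace algorithm at separations above $1.53$ Abbe units, and proved that stable estimation is impossible below $\sqrt{4/3}\approx1.155$. Corollary \ref{cor:rayleigh} shows that no additive linear lifting covers all configurations at any separation below $1.2125$. Rayleigh's value is $1.2197$.

{\bf Symmetric tensors.} For forms in a fixed number of variables and of growing degree, no linear flattening proves border rank lower bounds that are asymptotically better than those of Sylvester's catalecticant (Corollary \ref{cor:waring}).

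{\bf What is not proved.} Our lower bounds concern subspace methods, not arbitrary algorithms. For MUSIC with a non-additive lifting in fixed dimension, we only show that $r$ grows linearly with the excess $s-m^d$, and we do not know whether it must grow faster than every polynomial. The optimal estimator in Theorem \ref{thm:cluster} is not claimed to be efficient when $s$ is large.

\subsection{Literature review}

{\bf Subspace methods.} The count $N/2^d$ is achieved in \cite{JST}. In the plane, forward--backward averaging raises it to about $0.343N$ for undamped exponentials \cite{LL}. Gradient-MUSIC was extended to higher dimensions in \cite{FL}. These works analyze particular liftings. We know of no earlier sharp bound for all liftings.

{\bf Clustered frequencies.} The minimax rates for $d=1$ are due to Batenkov, Goldman and Yomdin \cite{BGY}. Diab and Batenkov \cite{DB} obtained min-max bounds in higher dimensions. In their experiments, two-dimensional ESPRIT matches those bounds for collinear nodes, and they suggest that it is optimal. Theorem \ref{thm:cluster} uses a finer benchmark, namely the best accuracy for the given shape of the cluster.

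{\bf Barriers for rank methods.} The closest earlier work is in algebraic complexity. Landsberg and Ottaviani \cite{LO} built flattenings from vector bundles. Efremenko, Garg, Oliveira and Wigderson \cite{EGOW} bounded all linear flattenings by decomposing a matrix of polynomials, and our zero block plays the role of their decomposition. Their bound was improved in \cite{GMOW}, and Ga{\l}\k{a}zka \cite{Gal} showed that such flattenings cannot exceed the cactus rank. For fixed $d$ and large degree, the bound of \cite{GMOW} is about twice the size of the catalecticant. To leading order this is at least the generic rank when $d\le3$, so it shows no gap in the plane or in space. Our bound removes the factor two. Kothari, Moitra and Wein \cite{KMW} bounded additive polynomial flattenings of order-three tensors, up to a constant depending on the degree, and Definition \ref{def:additive} is modeled on their setting.

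{\bf Tools.} The facts about slopes that we use are classical \cite{HL,Lan}. The power map is a standard device in toric geometry. On the projective plane, a bound on sections that is uniform in the rank, in the spirit of Lemma \ref{lem:sections}, appears in \cite{CHR}.

\subsection{Organization}

Section \ref{sec:prelim} defines liftings. Section \ref{sec:main} states the main results and Section \ref{sec:ext} derives three extensions. Section \ref{sec:slope} collects the geometric tools. The theorems are proved in Section \ref{sec:thms} and the lemmas in Section \ref{sec:lemmas}.

\subsection{Notation}

For $z\in(\C^*)^d$ let $\phi(z)=(z^\alpha)_{\alpha\in\Omega}$. For $x\in\T^d$ we write $\phi(x)$ for the value at $z=(e^{ix_1},\dots,e^{ix_d})$. The vectors $\phi(z)$ span $\C^\Omega$. A property holds {\it generically} if it holds outside a proper algebraic subset. A generic property of $z$ holds for almost every $x\in\T^d$. The singular values of a matrix are $\sigma_1\ge\sigma_2\ge\cdots$. For an integer $k\ge1$ put
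\begin{equation}\label{eq:v}
v_k=\vol\Big(\tfrac12\conv\Omega+\big[0,\lceil k^{1/d}\rceil\big]^d\Big),\qquad v=v_1\ge1 .
\end{equation}
For $\Omega_m$ we have $v_k=(m-1+\lceil k^{1/d}\rceil)^d$ and $v=m^d$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Problem formulation}

An {\it $s$-source signal} is a vector $y=\sum_{j=1}^sa_j\phi(x_j)$ with distinct $x_j$ and nonzero $a_j$. We say that $s$ sources are {\it generically identifiable} if, for generic $z_j\in(\C^*)^d$ and $a_j\in\C$, the vector $\sum_ja_j\phi(z_j)$ has no other representation with at most $s$ terms, apart from reordering. The following result combines the classification of defective cases in \cite{LP} with the identifiability criterion of \cite{MM}.

\begin{proposition}[Laface--Postinghel, Massarenti--Mella]\label{prop:ident}
Let $\Omega=\Omega_m$, where $m\ge3$, or $m=2$ and $d\ge4$. If $s\le N/(d+1)-1$, then $s$ sources are generically identifiable.
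\end{proposition}

\subsection{Liftings and the MUSIC algorithm}

\begin{definition}[Lifting]
A {\it lifting of degree $k$} is a nonzero map $M\colon\C^\Omega\to\C^{p\times p'}$ whose entries are homogeneous polynomials of degree $k$. Let $\widetilde M$ be the symmetric $k$-linear map with $\widetilde M(y,\dots,y)=M(y)$. The {\it source rank} of $M$ is
$$r=\max_{x_1,\dots,x_k\in\T^d}\rank\widetilde M(\phi(x_1),\dots,\phi(x_k)).$$
A lifting of degree one is called {\it linear}.
\end{definition}

Since $\T^d$ is Zariski dense in $(\C^*)^d$, the number $r$ is also the rank of $\widetilde M(\phi(z_1),\dots,\phi(z_k))$ over the field of rational functions.

For an $s$-source signal, the expansion of $M(y)$ contains one term of rank at most $r$ for each of the $\binom sk$ sets of $k$ sources. If $k>1$, it also contains terms with repeated sources.

\begin{definition}[Additivity]\label{def:additive}
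A lifting of degree $k\le s$ is {\it additive} on an $s$-source signal $y$ if $\rank M(y)\ge r\binom sk$.
\end{definition}

For a linear lifting this says that $\range M(y)$ is the direct sum of $s$ subspaces $\range M(\phi(x_j))$ of dimension $r$, which is the usual starting point of a subspace method. The Toeplitz lifting $T(y)=(y_{\alpha-\beta})$, with $\alpha,\beta\in\{0,\dots,m-1\}^d$, has $r=1$ and is additive for generic frequencies whenever $s\le m^d$. Spatial smoothing and tensor unfoldings are linear liftings. So are the Young flattenings of \cite{LO,OO}, which typically have $r>1$. The matrix of $k\times k$ minors of $T(y)$ has degree $k$ and $r=1$.

MUSIC itself needs less than additivity.

\begin{definition}[Landscape]
Let $M$ be a linear lifting, $y$ an $s$-source signal, and $\Pi$ the orthogonal projection onto $\range M(y)$. The {\it landscape} is
$$q(t)=\|(I-\Pi)M(\phi(t))\|_F^2,\qquad t\in\T^d .$$
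MUSIC is {\it valid} on $y$ if $q(x_j)=0$ for all $j$ and $q$ is not identically zero. It is {\it exact} on $y$ if the zeros of $q$ are precisely $x_1,\dots,x_s$.
\end{definition}

For $M=T$ this is the noiseless landscape of \cite{FLL}, up to a constant factor. Validity is a minimal requirement for the zeros of the landscape to locate the sources.

\section{Main results}\label{sec:main}

\subsection{The rank of a lifting}

\begin{theorem}[Capacity theorem]\label{thm:rank}
Let $\Omega\subset\Z^d$ be finite, and let $M$ be a lifting of degree $k$ and source rank $r$. Then
$$\rank M(y)\le r\,\frac{v_k^{\,k}}{k!}\qquad\text{for all }y\in\C^\Omega .$$
In particular, if $M$ is additive on some $s$-source signal, then $s\le v_k+k-1$.
\end{theorem}

\begin{corollary}\label{cor:box}
On $\Omega_m$, the largest $s$ for which some linear lifting is additive on some $s$-source signal is exactly $m^d$. For liftings of degree $k$ it is at most $(m-1+\lceil k^{1/d}\rceil)^d+k-1$. For fixed $d$ and $k=o(N)$, this is $(1+o(1))m^d$.
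\end{corollary}

The theorem is also asymptotically sharp for other convex apertures. If $\Omega=R\mathcal K\cap\Z^d$ for a symmetric convex body $\mathcal K$, then $v=(1+o(1))|\Omega|/2^d$ as $R\to\infty$. The Toeplitz matrix indexed by $\frac R2\mathcal K\cap\Z^d$ has this size.

\subsection{MUSIC with an arbitrary lifting}

\begin{theorem}[Size of a lifting for MUSIC]\label{thm:music}
Let $\Omega\subset\Z^d$ be finite and $s\ge1$.
\begin{enumerate}[{\rm(a)}]
\item Let $M$ be a linear lifting of source rank $r$. For almost every $(x_1,\dots,x_s)$ the following holds. If MUSIC is valid on a signal with these frequencies, then
$$s\le\min\{\,v+r-1,\ \lceil v\rceil+v\ln r\,\}.$$
\item If $s$ sources are generically identifiable, then there is a linear lifting for which MUSIC is exact on almost every $s$-source signal.
\end{enumerate}
\end{theorem}

Part (b) shows that some dependence on $r$ in part (a) is unavoidable. Since $r$ is at most the number of rows and of columns, Proposition \ref{prop:ident} gives the following.

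\begin{corollary}\label{cor:gap}
Let $\Omega=\Omega_2$ and $d\ge4$, so that $N=3^d$, and let $s=\lfloor N/(d+1)\rfloor-1$. Some linear lifting makes MUSIC exact on almost every $s$-source signal. Every such lifting has at least $\exp(s/2^d-1)=\exp(\Omega(N^{0.36}))$ rows and columns. A linear lifting of size polynomial in $N$ makes MUSIC valid on almost every signal only if the number of sources is $O(N^{0.631}\log N)$.
\end{corollary}

\subsection{Clustered frequencies}

The same counting governs noise sensitivity when $s$ is much smaller than $m^d$. Define
$$\nu=\min\Big\{n:\tbinom{n+d}{d}\ge s\Big\},\qquad D=\min\Big\{n:\tbinom{n+d}{d}>(d+1)s\Big\}.$$
We fix $m$ and consider clusters $x_j=x_0+\delta\xi_j$ with $\delta\to0$. Thus $1/\delta$ is proportional to the super-resolution factor. Frequency errors are measured by the matching distance.

\begin{theorem}[Generic clusters]\label{thm:cluster}
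Suppose that $d\ge2$, $D\ge7$, and $\Omega=\Omega_m$ with $m>D$. For almost every shape $\xi\in(\R^d)^s$ and amplitudes $a\in(0,\infty)^s$, there are $c,C>0$ such that the following hold for $y=\sum_ja_j\phi(x_0+\delta\xi_j)$, whenever $0<\delta\le c$ and $0<\epsilon\le c\delta^D$.
\begin{enumerate}[{\rm(a)}]
\item If $\|\tilde y-y\|_\infty\le\epsilon$, then every $s$-source signal $y'$ with $\|\tilde y-y'\|_\infty\le\epsilon$ has frequency error at most $C\epsilon\delta^{1-D}$.
\item If $\binom{D-1+d}{d}<(d+1)s$, then some $s$-source signal $y'$ with positive amplitudes and $\|y-y'\|_\infty\le\epsilon$ has frequency error at least $c\epsilon\delta^{1-D}$.
\item Let $M$ be any linear lifting, of source rank $r$, and suppose that $\rank M(\phi(x_0))=r$. Then $\sigma_{rs}(M(y))=O(\delta^{2\nu})$ as $\delta\to0$, with a constant that may depend on $M$ and $x_0$.
\end{enumerate}
\end{theorem}

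Parts (a) and (b) identify the optimal rate. The perturbation analysis of a subspace method, for instance the one in \cite{FLL}, requires the lifted noise to be small compared with $\sigma_{rs}(M(y))$. By (c), that requires $\eps\lesssim\delta^{2\nu}$ whichever lifting is used. Eleven sources in the plane already give $D=7$ and $2\nu=8$, and $2\nu-D\to\infty$ as $s\to\infty$.

\section{Extensions of the theory}\label{sec:ext}

\subsection{Forward--backward averaging}

Because the frequencies are real, a lifting may also use the conjugated samples.

\begin{corollary}\label{cor:real}
Let $\Omega=-\Omega$, and let $M$ be a real-linear map from $\C^\Omega$ to matrices with $\rank M(a\phi(x))\le r$ for all $a\in\C$ and $x\in\T^d$. Then $\rank M(y)\le\frac32rv$ for all $y$.
\end{corollary}

\begin{proof}
Define $y'$ on $\Omega'=\Omega\times\{0,1\}$ by $y'_{(\alpha,0)}=y_\alpha$ and $y'_{(\alpha,1)}=\overline{y_{-\alpha}}$. Then $M(y)=M'(y')$ for a complex-linear map $M'$. If $y=a\phi(x)$, then $y'$ is a single source on $\Omega'$ with frequency $(x,\theta)$, where $e^{i\theta}=\bar a/a$. Hence $M'$ has source rank at most $r$. For $\Omega'$ the volume \eqref{eq:v} equals $\frac32v$, and Theorem \ref{thm:rank} applies.
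\end{proof}

In the plane this allows about $0.375N$ sources, close to the $0.343N$ achieved in \cite{LL}. Counting real parameters would allow $0.5N$.

\subsection{The circular aperture}

Let $\Omega=\{\alpha\in\Z^2:|\alpha|\le R\}$. One Abbe unit is the distance $2\pi/R$.

\begin{corollary}\label{cor:rayleigh}
Let $\gamma<\gamma_0:=(8/(\sqrt3\,\pi))^{1/2}=1.2125\ldots$. For all large $R$, there is a nonempty open set of configurations with separation greater than $2\pi\gamma/R$ on which no linear lifting is additive. For liftings of source rank $o(R^2)$, MUSIC is invalid on almost all of these configurations once $R$ is large.
\end{corollary}

\begin{proof}
Choose $\gamma'\in(\gamma,\gamma_0)$ and put $\Delta=2\pi\gamma'/R$. Take the points of a hexagonal lattice of spacing $\Delta$ that lie in $[0,2\pi-\Delta]^2$, and all small perturbations of this set. It has $s=(2/\sqrt3+o(1))R^2/\gamma'^2$ points, whereas $v=(\pi/4+o(1))R^2$. So $s-v$ exceeds a positive multiple of $R^2$. Apply Theorems \ref{thm:rank} and \ref{thm:music}(a).
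\end{proof}

\subsection{Symmetric tensors}

\begin{corollary}\label{cor:waring}
Let $M$ be a linear map from forms of degree $n$ in $d+1$ variables to matrices, with rank at most $r$ on $n$-th powers of linear forms. Then $\rank M(f)\le r(n/2+d)^d/d!$ for every form $f$.
\end{corollary}

\begin{proof}
Take $\Omega=\{\alpha\in\Z_{\ge0}^d:|\alpha|\le n\}$. After rescaling coordinates, $\phi(z)$ is the coefficient vector of $(u_0+z\cdot u)^n$. The set in \eqref{eq:v} lies in the simplex $\{t\ge0:\sum_it_i\le n/2+d\}$.
\end{proof}

The catalecticant has size $\binom{\lfloor n/2\rfloor+d}{d}$, which is asymptotically the same. For ternary forms, linear flattenings therefore stop at $n^2/8+O(n)$, while the generic rank is $n^2/6+O(n)$.

\section{Slope analysis}\label{sec:slope}

\subsection{Toric varieties and slopes}

Let $Q\subset\R^n$ be a full-dimensional lattice polytope and let $X$ be its toric variety. We use the following facts from \cite{CLS}. The variety $X$ is normal and projective, and its function field $K$ is the field of rational functions in $n$ variables. Every lattice polytope $P$ that is a Minkowski summand of $Q$ defines a line bundle $L_P\subset K$, whose global sections are the Laurent polynomials with exponents in $P$. Minkowski sums correspond to tensor products. The bundle $H=L_Q$ is ample, and $H^n=n!\vol Q$. For each integer $\ell\ge1$, raising all variables to the power $\ell$ extends to a finite morphism $\pi_\ell\colon X\to X$ of degree $\ell^n$, with $\pi_\ell^*H\cong H^{\otimes\ell}$.

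The {\it slope} of a nonzero torsion-free coherent sheaf $E$ on $X$ is
$$\mu(E)=\frac{c_1(E)\cdot H^{n-1}}{\rank(E)\,H^n}.$$
With this normalization $\mu(H)=1$, and slopes add under tensoring with a line bundle. The sheaf is {\it semistable} if no nonzero subsheaf has larger slope. We write $h^0(E)$ for the dimension of its space of global sections. Global sections of a torsion-free sheaf embed in its generic fiber, which is a vector space over $K$.

\begin{proposition}\label{prop:slope}
Let $E$ be a nonzero torsion-free coherent sheaf on $X$.
\begin{enumerate}[{\rm(a)}]
\item {\rm(Harder--Narasimhan; \cite[Section 1.6]{HL}.)} There is a unique filtration of $E$ whose successive quotients are torsion-free and semistable, with strictly decreasing slopes. Write $\mu_{\max}(E)$ and $\mu_{\min}(E)$ for the first and last slopes. The dual sheaf satisfies $\mu_{\max}(E^\vee)=-\mu_{\min}(E)$.
\item {\rm(\cite[Lemma 3.2.2]{HL}.)} Pullback by a finite morphism of normal complex projective varieties preserves semistability with respect to the pulled-back polarization. Consequently, $E_\ell=\pi_\ell^*E/\text{torsion}$ satisfies $\mu_{\max}(E_\ell)=\ell\,\mu_{\max}(E)$.
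\item {\rm(Le Potier--Simpson; \cite[Theorem 3.3.1]{HL}, see also \cite{Lan}.)} There is a constant $c_0$, depending only on $X$, $H$ and $\rank E$, such that
$$h^0(E)\le\rank(E)\,\frac{H^n}{n!}\,\max\{\mu_{\max}(E)+c_0,\,0\}^n .$$
\end{enumerate}
\end{proposition}

The factor $\ell$ in (b) comes from $\pi_\ell^*c_1(E)\cdot(\ell H)^{n-1}=\ell^n\,c_1(E)\cdot H^{n-1}$. Part (c) is usually stated for very ample $H$. Passing to a multiple of $H$ changes only $c_0$.

\subsection{Two counting lemmas}

The first lemma eliminates $c_0$, and with it the dependence on the rank.

\begin{lemma}\label{lem:sections}
Suppose that $I=[0,1]^n$ is a Minkowski summand of $Q$. If $E$ is torsion-free and $\mu_{\max}(E)+\mu(L_I)\le\frac12$, then
$$h^0(E)\le\rank(E)\,2^{-n}\vol Q .$$
\end{lemma}

The second lemma supplies the factor $k!$ in Theorem \ref{thm:rank}, and is trivial for linear liftings. Let $n=dk$, and group the variables as $z_1,\dots,z_k\in(\C^*)^d$. The symmetric group $S_k$ acts on $K$ by permuting these groups.

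\begin{lemma}\label{lem:symmetric}
Let $b^d\ge k$. There are polynomials $g_\sigma$, $\sigma\in S_k$, with exponents in $[0,b-1]^{n}$ and the following property. Let $\mathcal E$ be a $K$-vector space with a semilinear action of $S_k$, and let $e_1,\dots,e_h\in\mathcal E$ be $S_k$-fixed and linearly independent over $\C$. Then the $k!\,h$ vectors $g_\sigma e_i$ are linearly independent over $\C$.
\end{lemma}

\section{Proofs of theorems}\label{sec:thms}

\subsection{Proof of Theorem \ref{thm:rank}}

{\bf Step I (The sheaf of a lifting).} Put $n=dk$ and $b=\lceil k^{1/d}\rceil$, and define
$$P=(\conv\Omega)^k,\qquad B=[0,b-1]^n,\qquad I=[0,1]^n,\qquad Q=P+2B+2I .$$
By \eqref{eq:v} and the identity $H=L_P\otimes L_B^{\otimes2}\otimes L_I^{\otimes2}$,
\begin{equation}\label{eq:half}
2^{-n}\vol Q=v_k^{\,k},\qquad \tfrac12\mu(L_P)+\mu(L_B)+\mu(L_I)=\tfrac12 .
\end{equation}
The matrix
$$F(z_1,\dots,z_k)=\widetilde M(\phi(z_1),\dots,\phi(z_k))$$
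has rank $r$ over $K$. Its entries are $S_k$-invariant Laurent polynomials with exponents in $P$. Let $E\subset L_P^{\oplus p}$ be the subsheaf generated by its columns. This sheaf is torsion-free of rank $r$.

Let $E_1\subset E$ be the term of the Harder--Narasimhan filtration formed by the quotients of slope greater than $\frac12\mu(L_P)$, and let $r_1$ be its rank. Define
$$G=E/E_1,\qquad G'=E_1^\vee\otimes L_P .$$
These sheaves are torsion-free, of ranks $r-r_1$ and $r_1$. By Proposition \ref{prop:slope}(a), each is either zero or has $\mu_{\max}\le\frac12\mu(L_P)$. Lemma \ref{lem:sections} and \eqref{eq:half} now give
\begin{equation}\label{eq:h0}
h^0(G\otimes L_B)\le(r-r_1)\,v_k^{\,k},\qquad h^0(G'\otimes L_B)\le r_1\,v_k^{\,k}.
\end{equation}

{\bf Step II (A common zero block).} Each $u\in\C^{p'}$ gives a section $Fu$ of $E$, and hence a section of $G$. Let $U_1\subset\C^{p'}$ be the kernel of this map to $H^0(G)$. Each $w\in\C^p$ gives a homomorphism $e\mapsto w^{\mathsf T}e$ from $E_1$ to $L_P$, that is, a section of $G'$. Let $W_1\subset\C^p$ be the kernel of this map to $H^0(G')$.

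If $u\in U_1$ and $w\in W_1$, then $Fu$ is a section of $E_1$, so $w^{\mathsf T}Fu$ vanishes identically. The vectors $\phi(z)$ span $\C^\Omega$ and $\widetilde M$ is multilinear. Therefore $w^{\mathsf T}M(y)u=0$ for every $y\in\C^\Omega$, and
\begin{equation}\label{eq:block}
\rank M(y)\le\operatorname{codim}U_1+\operatorname{codim}W_1 .
\end{equation}

{\bf Step III (Counting).} The group $S_k$ acts on $X$ and preserves $H$, $L_P$ and $E$. By uniqueness of the Harder--Narasimhan filtration it also preserves $E_1$. Hence it acts semilinearly on the generic fibers of $G$ and $G'$. The sections constructed in Step II are fixed by this action, because $F$ is invariant and $u,w$ are constant. The polynomials $g_\sigma$ of Lemma \ref{lem:symmetric} are sections of $L_B$, so that lemma yields
$$k!\operatorname{codim}U_1\le h^0(G\otimes L_B),\qquad k!\operatorname{codim}W_1\le h^0(G'\otimes L_B).$$
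Together with \eqref{eq:h0} and \eqref{eq:block}, this proves $\rank M(y)\le rv_k^{\,k}/k!$.

Finally, if $M$ is additive on an $s$-source signal, then $(s-k+1)^k\le k!\binom sk\le v_k^{\,k}$. \qed

\subsection{Proof of Theorem \ref{thm:music}}

{\bf Part (a).} For $w\in\C^p$, consider the row of Laurent polynomials $w(z)=w^{\mathsf T}M(\phi(z))$. For a subspace $W\subset\C^p$, let $\mathcal F(W)$ be the span of these rows over the field of rational functions, and let $\rk W$ be its dimension. Equivalently, $\rk W$ is the maximum over $z$ of the rank of the evaluation map $w\mapsto w(z)$ on $W$.

For a tuple $Z$ of points, let $W_Z=\{w:w(z)=0\text{ for all }z\in Z\}$. Let $d_j$ be the minimum of $\dim W_Z$ over all $j$-tuples, and put $\rho_j=d_j-d_{j+1}$. A generic $j$-tuple attains $d_j$ and extends to a tuple that attains $d_{j+1}$. It therefore satisfies
\begin{equation}\label{eq:good}
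\dim W_Z=d_j,\qquad \rk W_Z=\rho_j .
\end{equation}
In particular, $r=\rho_0\ge\rho_1\ge\cdots$. After discarding a null set of frequencies, we may assume that every subtuple of $Z=(x_1,\dots,x_s)$ satisfies \eqref{eq:good}.

Suppose that MUSIC is valid on $y$. The range of $M(y)$ always lies in $\sum_j\range M(\phi(x_j))$, and the conditions $q(x_j)=0$ force equality. Thus $\{w:w^{\mathsf T}M(y)=0\}=W_Z$. Since $q$ is not identically zero, $\rho_s\ge1$.

For any subspace $W\subset\C^p$, restricting the rows of $M$ to $W$ gives a linear lifting of source rank $\rk W$, or the zero map. Theorem \ref{thm:rank}, applied to this lifting at $y$, gives
\begin{equation}\label{eq:key}
\dim W-\dim(W\cap W_Z)\le v\,\rk W .
\end{equation}

To prove the first bound, we show that $\rho_{j-1}>\rho_j$ for every integer $j$ with $v<j\le s$. Suppose instead that $\rho_{j-1}=\rho_j=\rho$, so that $\rho\ge1$. Let $J=(x_1,\dots,x_j)$, and let $J_i$ be $J$ with $x_i$ removed. The inclusion $\mathcal F(W_J)\subset\mathcal F(W_{J_i})$ is an equality for each $i$, because the dimensions agree. Hence $W=\sum_{i\le j}W_{J_i}$ has $\rk W=\rho$. Evaluation at $x_i$ has rank $\rho$ on $W_{J_i}$ and vanishes on the other summands. So the left side of \eqref{eq:key} is at least $j\rho$, which contradicts $j>v$. It follows that, if $s>v$, then
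$$r\ge\rho_{\lfloor v\rfloor}\ge1+s-\lfloor v\rfloor .$$
This gives $s\le v+r-1$, which is also true when $s\le v$.

To prove the second bound, put $\tau_j=\rho_j+\dots+\rho_{s-1}$ for $0\le j<s$. Applying \eqref{eq:key} to $W=W_{(x_1,\dots,x_j)}$ gives $\tau_j\le v\rho_j$. Hence $\tau_0\le vr$ and
$$\tau_{j+1}=\tau_j-\rho_j\le(1-1/v)\tau_j\le e^{-1/v}\tau_j .$$
If $s\ge\lceil v\rceil$, take $j=s-\lceil v\rceil$. Every term of $\tau_j$ is at least one, so $v\le\tau_j\le vre^{-j/v}$. Therefore $j\le v\ln r$, as claimed.

{\bf Part (b).} We use an elimination matrix of Macaulay type. For generic $Z=(z_1,\dots,z_s)$ the vectors $\phi(z_j)$ are independent, by identifiability. Put $\omega(Z)=\phi(z_1)\wedge\dots\wedge\phi(z_s)$, and let $Y$ be the closure of these points in the Grassmannian of $s$-planes in $\C^\Omega$. The equations $y\wedge\omega=0$ define the tautological vector bundle $\mathcal I\subset\C^\Omega\times Y$. It is an irreducible variety of dimension at most $(d+1)s$, and the pairs $(\sum_ja_j\phi(z_j),\omega(Z))$ fill a dense open subset of it.

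Let $\Sigma$ be the closure of the projection of $\mathcal I$ to $\C^\Omega$. By identifiability, $\dim\Sigma=(d+1)s$, and a generic point of $\Sigma$ has exactly one preimage in this open subset. The complement of the open subset has smaller dimension, so it misses the generic fiber. Thus $\mathcal I\to\Sigma$ is birational, and its generic fiber is one reduced point.

Let $A=\bigoplus_eA_e$ be the homogeneous coordinate ring of $Y$ in the Pl\"ucker embedding. The coordinates $(y\wedge\omega)_i$ belong to $A_1$ and depend linearly on $y$. Define a linear lifting by
$$M(y)\colon\ \bigoplus_iA_{e-1}\to A_e,\qquad(f_i)\mapsto\sum_if_i\,(y\wedge\omega)_i .$$
Fix one $y\in\Sigma$ whose fiber is a reduced point. For large $e$, the cokernel of $M(y)$ has dimension one. Fix such an $e$. For every $y=\sum_ja_j\phi(z_j)$, the range of $M(y)$ lies in the hyperplane of forms that vanish at $\omega(Z)$. By semicontinuity of the rank, it equals this hyperplane for generic $(Z,a)$.

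For such a signal, $q(t)=0$ if and only if $\phi(t)\wedge\omega(Z)=0$, that is, if and only if $\phi(t)$ lies in the span of the $\phi(z_j)$. If this happened for some $t\notin Z$, we could exchange one $\phi(z_j)$ for $\phi(t)$ and obtain a second representation of $y$ with at most $s$ terms. So MUSIC is exact. \qed

\subsection{Proof of Theorem \ref{thm:cluster}}

{\bf Part (a).} Multiplying $y_\alpha$ by $e^{-i\alpha\cdot x_0}$, we may assume that $x_0=0$. Let
$$\Phi_n(\zeta,a)=\Big(\sum_{j=1}^sa_j\zeta_j^\beta\Big)_{|\beta|\le n},\qquad\zeta_j\in\C^d .$$
Up to scaling, $\Phi_D(\zeta,a)$ lists the coefficients of the form $\sum_ja_j(u_0+\zeta_j\cdot u)^D$. Chiantini, Ottaviani and Vannieuwenhoven \cite{COV} proved that, if $D\ge7$ and $(d+1)s<\binom{D+d}{d}$, then a generic sum of $s$ such powers has a unique decomposition.

Thus $\Phi_D$ induces a birational morphism from the parameters, modulo permutations, to the closure of its image. This morphism is an isomorphism over a dense open subset of the target, which we may take to be smooth. For generic $(\xi,a)$, the following is therefore true. There is a neighborhood of $\Phi_D(\xi,a)$ such that any two parameter sets whose images lie in it have, after relabeling, distance at most a constant times the distance between their images.

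For $|\beta|\le D$, define the finite difference
$$\Lambda_\beta(y)=(i\delta)^{-|\beta|}\sum_{0\le\alpha\le\beta}(-1)^{|\beta-\alpha|}\binom\beta\alpha y_\alpha .$$
It uses only samples in $\Omega_m$, and $|\Lambda_\beta(\eta)|\le2^D\delta^{-D}\|\eta\|_\infty$ when $\delta\le1$. For any $s$-source signal, $(\Lambda_\beta(y))_\beta=\Phi_D(\zeta,a)$, where $\zeta_j$ has coordinates $(e^{ix_{j,l}}-1)/(i\delta)$. For the true signal, $\zeta_j=\xi_j+O(\delta)$.

Since $\|y-y'\|_\infty\le2\epsilon$, the moment vectors of $y$ and $y'$ differ by $O(\epsilon\delta^{-D})$. For small $c$, both lie in the neighborhood above. Hence $|\zeta_j-\zeta'_j|=O(\epsilon\delta^{-D})$, and so $|x_j-x_j'|=O(\epsilon\delta^{1-D})$.

{\bf Part (b).} Again take $x_0=0$. On real parameters, $\Phi_{D-1}$ maps $\R^{(d+1)s}$ to a space of smaller dimension, and it has constant rank near a generic point. So there is a smooth curve $(\xi(t),a(t))$ through $(\xi,a)$, with nonzero velocity, along which $\Phi_{D-1}$ is constant.

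We have $\binom{D-1+d}{d}\ge\binom{D+d}{d}/(d+1)>s$. For generic $\xi$, the map $a\mapsto\Phi_{D-1}(\xi,a)$ is therefore injective, and hence $\xi'(0)\ne0$.

Let $y(t)=\sum_ja_j(t)\phi(\delta\xi_j(t))$. Its Taylor terms in $\delta$ of order less than $D$ do not depend on $t$. Thus $\|y(t)-y(0)\|_\infty\le C_1|t|\delta^D$ for small $t$. Take $t=\epsilon/(C_1\delta^D)$, which is small if $c$ is. The amplitudes remain positive, and the frequencies move by at least a constant times $\delta t$.

{\bf Part (c).} Near $x_0$ the matrix $M(\phi(x))$ has constant rank $r$. It therefore factors as $U(x)V(x)^{\mathsf T}$, where $U$ and $V$ are analytic and have $r$ columns. Consequently
$$M(y)=\mathbf U\Gamma\mathbf V^{\mathsf T},\qquad\mathbf U=[U(x_1)\cdots U(x_s)],\quad\mathbf V=[V(x_1)\cdots V(x_s)],\quad\Gamma=\operatorname{diag}(a)\otimes I_r .$$
If $\rank M(y)<rs$, there is nothing to prove. Otherwise $\mathbf U$ and $\mathbf V$ have full column rank, and the pseudoinverse is $M(y)^+=(\mathbf V^{\mathsf T})^+\Gamma^{-1}\mathbf U^+$.

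Since $\binom{\nu-1+d}{d}<s$, there is a nonzero $\lambda\in\R^s$ with $\sum_j\lambda_j\xi_j^\beta=0$ for all $|\beta|<\nu$. Put $h=\lambda\otimes e_1$. Taylor expansion gives $\mathbf Uh=O(\delta^\nu)$ and $\mathbf Vh=O(\delta^\nu)$. On the other hand,
$$(\mathbf Vh)^{\mathsf T}M(y)^+(\mathbf Uh)=h^{\mathsf T}\Gamma^{-1}h=\sum_j\lambda_j^2/a_j>0,$$
and this number does not depend on $\delta$. Therefore $1/\sigma_{rs}(M(y))=\|M(y)^+\|_2$ is at least a constant times $\delta^{-2\nu}$. \qed

\section{Proofs of lemmas}\label{sec:lemmas}

\subsection{Proof of Lemma \ref{lem:sections}}

Fix $\ell\ge1$. The $\ell^n$ monomials $z^\alpha$ with $\alpha\in\{0,\dots,\ell-1\}^n$ are sections of $L_I^{\otimes\ell}$. They form a basis of $K$ over the subfield $\pi_\ell^*K$ of rational functions in the $\ell$-th powers of the variables. The generic fiber of $E_\ell$ is therefore the direct sum of $\ell^n$ copies of the generic fiber of $E$, one for each monomial.

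If $e_1,\dots,e_h$ is a basis of $H^0(E)$, it follows that the sections $z^\alpha\pi_\ell^*e_i$ of $E_\ell\otimes L_I^{\otimes\ell}$ are linearly independent over $\C$. By Proposition \ref{prop:slope}(b), this sheaf has $\mu_{\max}\le\ell/2$. Its rank is that of $E$, so the constant $c_0$ in Proposition \ref{prop:slope}(c) does not depend on $\ell$. For large $\ell$ we obtain
$$\ell^n\,h^0(E)\le h^0(E_\ell\otimes L_I^{\otimes\ell})\le\rank(E)\,\vol(Q)\,(\ell/2+c_0)^n .$$
Divide by $\ell^n$ and let $\ell\to\infty$. \qed

\subsection{Proof of Lemma \ref{lem:symmetric}}

Choose distinct points $t_1,\dots,t_k$ of the grid $\{1,\dots,b\}^d$. By tensor-product interpolation, there are polynomials $f_1,\dots,f_k$ with exponents in $[0,b-1]^d$ such that $f_i(t_j)=\delta_{ij}$. Put
$$g_\sigma(z_1,\dots,z_k)=\prod_{j=1}^kf_{\sigma(j)}(z_j).$$
The matrix $(\tau g_\sigma)_{\tau,\sigma\in S_k}$ becomes a permutation matrix at the point $(t_1,\dots,t_k)$. It is therefore invertible over $K$.

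Suppose that $\sum_\sigma g_\sigma u_\sigma=0$, where each $u_\sigma$ is a complex linear combination of the $e_i$. The vectors $u_\sigma$ are fixed by $S_k$, so applying $\tau$ gives $\sum_\sigma(\tau g_\sigma)u_\sigma=0$ for every $\tau$. Hence every $u_\sigma$ is zero. \qed

\end{document}
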